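\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Lagrangian Complexity of Optimal Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal lotteries in non-convex planning problems can be computed by repeatedly maximizing a deterministic Lagrangian. We determine, up to absolute constants, how many maximizations are needed for every number of actions, aggregate constraints and action-specific incentive constraints. The upper bound is attained by a deterministic method that requires neither Slater's condition nor the existence of multipliers. The lower bound holds for all randomized methods. With many actions, $\ell\le\eps^{-2}$ incentive constraints per action cost $\Theta(\sqrt\ell/\eps)$ maximizations at accuracy $\eps$. We then require incentives to hold conditional on each recommended action, however rare. This can cost an additional factor $\log(1/\eps)$, and never more.
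\end{abstract}

\section{Introduction}
A planner who faces non-convex constraints may gain from offering lotteries, but the linear program that describes the best lottery is often too large to write down. \citet{SKYZ} avoid it. They adjust multipliers by subgradient steps, maximize the deterministic Lagrangian after each step, and average the maximizers. Suppose there are $K$ actions, $m$ aggregate constraints, and $\ell$ constraints that must hold for each action separately. Their main result (Theorem 2.5 and Proposition 2.1) states that, if optimal multipliers exist, the average is $\eps$-optimal after a number of iterations of order
\begin{equation}\label{eq:old}
\Big(\frac{1/\rho+\bar\Lambda}{\eps}\Big)^{2/(1-\rho)}(m+\ell)^{1/(1-\rho)}.
\end{equation}
Here the constraints are bounded by one, $\rho\in(0,1)$ governs the step sizes, and $\bar\Lambda$ bounds the multipliers along the run.

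The Lagrangian maximization is the only non-convex step, so it is natural to ask how often it must be performed. We answer this up to absolute constants, for all $m,\ell,K$ and all $\eps$ below an absolute constant. The costs of the two kinds of constraints add up. For $\ell\le\eps^{-2}$, the cost of the action-specific constraints grows almost linearly in $K$ until $K=1/(\eps\sqrt\ell)$ and then stays at $\sqrt\ell/\eps$. The only assumption beyond boundedness and continuity is that some lottery is feasible.

The notion of accuracy behind \eqref{eq:old} weights an incentive violation by the probability of the action. It therefore says nothing about an agent who receives a rare recommendation. Our theorem also covers the stricter requirement that the violations sum to at most $\eps$. One might hope that the same cost even buys $\eps$-obedience after every recommendation. We show that it does not, and we find the correct order whenever $m$ and $K$ are at least a fixed power of $1/\eps$.

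\paragraph{Related Literature.}
Two classical methods already improve on \eqref{eq:old}. Multiplicative weights \citep{PST} needs $O(\eps^{-2}\log D)$ maximizations for $D$ constraints; see \citet{CLSS} and \citet{CJS} for no-regret constructions of lotteries in non-convex problems. The center of gravity method \citep{Lev,New} needs $O(D\log(1/\eps))$, and primal solutions can be recovered from accuracy certificates \citep{NOR}.

The closest work is recent. \citet{BGMM} obtain the rate $1/T$, up to logarithms, for Euclidean-Lipschitz convex functions on the $\ell_1$ ball; see also \citet{Log}. Applied to our dual problem, this gives $\sqrt{m+\ell}/\eps$ up to logarithms, so that exponent in our upper bound is not new. \citet{OG} find the exact transition between gradient and cutting-plane rates in Euclidean geometry. We add the exact order for the lottery problem in all parameters, lower bounds that respect its block structure, and the analysis of conditional incentives. For aggregate constraints alone, \citet{KY} prove a lower bound of order $\eps^{-2}\log m$ in a range of parameters, and \citet{RR} construct sparse approximations of a given mixture with the refined logarithm that also appears below.

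Our method combines the entropic regularization of mirror descent \citep{NY} with a version of the centroid inequality of \citet{Gru}. Its potential is modeled on the Wills functional \citep{Had}, and sampling the centroid follows \citet{BV}. The lower bounds use nested intervals with hidden signs, as in \citet{NY}, \citet{BGP} and \citet{OG}, an embedding in the style of \citet{Kas}, and isolation by pairwise independent hashing \citep{VV}.

\paragraph{Roadmap.}
Section \ref{sec:method} gives the model, the method and the two main theorems. Section \ref{sec:perf} compares the bounds and discusses implementation. Section \ref{sec:cond} treats conditional incentives, and Section \ref{sec:concl} lists what remains open. All proofs are in Appendix \ref{app}.

\section{Lagrangian Centroid Iteration}\label{sec:method}
\subsection{General Setup}
Let $A$ be a set of $K$ actions and $C$ a compact box. The functions $f$, $g_1,\dots,g_m$ and $h_1,\dots,h_\ell$ on $A\times C$ are continuous, with $m+\ell\ge1$, and are scaled to take values in $[-1,1]$. For a lottery $x\in\mathcal P(A\times C)$, write $f(x)$ and $g_i(x)$ for expectations, and let
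\[
v_a(x)=\max\Big\{0,\ \max_{j}\int_C h_j(a,c)\,x(a,dc)\Big\}
\]
be the violation at action $a$. The planner maximizes $f(x)$ subject to $g_i(x)\le0$ for all $i$ and $v_a(x)=0$ for all $a$. We assume that a feasible lottery exists and denote the optimal value by $f^*$.

\begin{definition}
Let $q\in\{1,\dots,K\}$. A lottery $x$ is $(\eps,q)$-optimal if $f(x)\ge f^*-\eps$, $g_i(x)\le\eps$ for all $i$, and $\sum_{a\in B}v_a(x)\le\eps$ for every $B\subset A$ with $|B|\le q$.
\end{definition}
The case $q=1$ is $\eps$-optimality in the sense of \citet{SKYZ}. The case $q=K$ bounds the total violation.

An algorithm learns about $f,g,h$ only through \emph{calls}. In a call it chooses multipliers $\lambda\in\R^m_+$ and $\gamma=(\gamma_a)_{a\in A}$ with $\gamma_a\in\R_+^\ell$. It receives one maximizer $(a,c)$ of
\[
\cL(a,c;\lambda,\gamma)=f(a,c)-\ip{\lambda}{g(a,c)}-\ip{\gamma_a}{h(a,c)},
\]
together with the values of $f,g,h$ there. It may output any lottery. Let $N_q$ be the least $T$ such that some randomized algorithm making at most $T$ calls outputs an $(\eps,q)$-optimal lottery with probability at least $1/2$, for every problem with parameters $m,\ell,K$ and every rule for breaking ties.

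Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. For $d,\nu\ge1$ define
\begin{equation}\label{eq:Psi}
\Psi(d,\nu,\eps)=
\begin{cases}
\nu d\,\log\dfrac{e}{\nu\eps\sqrt d}, & \eps\sqrt d\le 1/\nu,\\[2mm]
\sqrt d/\eps, & 1/\nu\le\eps\sqrt d\le1,\\[1mm]
\eps^{-2}\log(e\,d\eps^2), & \eps\sqrt d\ge1,
\end{cases}
\end{equation}
and set $\Psi(0,\nu,\eps)=0$.

\subsection{The centroid iteration algorithm}\label{sec:algo}
The algorithm works with vectors $y\in\R^I$. The index set $I$ consists of a block $I_0=\{0,\dots,m\}$, where $0$ stands for the objective, and a block $I_a$ of size $\ell$ for each action. We write $y_{[0]}$ and $y_{[a]}$ for the blocks of $y$.

Put $\eta=\eps/2$ and $s=(\eta/20)^2$. Let $(d,\nu)=(m+1,1)$ on $I_0$ and $(d,\nu)=(\ell,K/q)$ on each $I_a$. On each nonempty block define
\[
\omega=\max\{1,ds\},\qquad \sigma=\sqrt{s\omega/d},\qquad
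\kappa=\begin{cases}\nu d,&\nu^2ds\le1,\\ (3+\sqrt{2\log\omega})/\sigma,&\nu^2ds>1,\end{cases}
\]
\[
\varphi(v)=\frac1s\int_0^{|v|}\log\big(1+d\min\{\tau,s\}\big)\,d\tau,\qquad r(v)=\kappa|v|+\varphi(v).
\]
A subscript $i$ on these objects refers to the block containing $i$. Round $t$ produces a convex penalty $\Lambda_t\ge0$, and we set
\[
\Phi_t(u,y)=\sum_{i\in I}\Big[r_i(y_i)+\frac{(u_i-y_i)^2}{2\sigma_i^2}\Big]+\sum_{k<t}\Lambda_k(y),\qquad G_t(u)=\min_{y\in\R^I}\Phi_t(u,y).
\]
The entropy term $\varphi$ supplies curvature in the small coordinates of $y$, and the quadratic term supplies it in the few large ones.

\paragraph{Algorithm 1.}
Let $S=\Psi(m+1,1,\sqrt s)+q\Psi(\ell,K/q,\sqrt s)$, $T=\lfloor40S\rfloor+1$ and $U_0=1$. Repeat Steps 1--3 for $t=1,\dots,T$.
\begin{description}
\item[Step 1. Find the centroid.] Choose $y^t$ within $\ell_1$ distance $\eta/8$ of the mean of the density proportional to $e^{-G_t}$.
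\item[Step 2. Maximize the Lagrangian.] Make a call with multipliers $(y^t_i)_+/\big((y^t_0)_++\eta/8\big)$, $i\ne0$. Let $(a^t,c^t)$ be the answer. Let $U_t$ be the smaller of $U_{t-1}$ and the maximal value of $\cL$.
\item[Step 3. Add a penalty.] Let $\hat z^t$ equal $\frac12(U_t-f,g,h)$, evaluated at $(a^t,c^t)$, on $I_0\cup I_{a^t}$, and zero elsewhere. Put $z^t_i=(\hat z^t_i)_+$ if $y^t_i<0$, and $z^t_i=\hat z^t_i$ otherwise. Set
\[
\Lambda_t(y)=8\Big[\big(1-\ip{z^t}{y}/\eta\big)_++\big(\|y_{[0]}\|_1-1\big)_++\big(\|y_{[a^t]}\|_1-1\big)_+\Big].
\]
\item[Step 4. Choose the probabilities.] By linear programming, output the lottery on the $T$ answers that minimizes
\[
\operatorname{err}(x)=\max\{0,U_T-f(x),g_1(x),\dots,g_m(x)\}+\max_{|B|\le q}\sum_{a\in B}v_a(x).
\]
\end{description}

\subsection{Theoretical Properties of the Algorithm}
\begin{theorem}\label{thm:upper}
For every $0<\eps\le1$, the output of Algorithm 1 satisfies $\operatorname{err}(x)\le\eps$ and is $(\eps,q)$-optimal. The number of calls is
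\[
T\lesssim\Psi(m,1,\eps)+q\,\Psi(\ell,K/q,\eps).
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:upper}.\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps_0=1/1536$. For all $m,\ell,K,q$ and all $0<\eps\le\eps_0$,
\[
N_q\asymp\Psi(m,1,\eps)+q\,\Psi(\ell,K/q,\eps).
\]
The lower bound holds already for $C=[0,1]$.
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

\section{Computational Performance}\label{sec:perf}
In the moral hazard problem there is one participation constraint, and an agent can deviate from each action to any other. Thus $m=1$ and $\ell=K$. For problems of these dimensions, Theorem \ref{thm:lower} gives
\[
N_1\asymp\begin{cases}
K^2\log\big(e/(\eps K^{3/2})\big),&K\le\eps^{-2/3},\\
\sqrt K/\eps,&\eps^{-2/3}\le K\le\eps^{-2},\\
\eps^{-2}\log(eK\eps^2),&K\ge\eps^{-2}.
\end{cases}
\]
Table \ref{tab} compares this with earlier bounds at two grid sizes.

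\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
&$K=1/\eps$&$K=1/\eps^2$\\
\midrule
Bound \eqref{eq:old}, at best&$\eps^{-3}$&$\eps^{-4}$\\
Multiplicative weights&$\eps^{-2}\log(1/\eps)$&$\eps^{-2}\log(1/\eps)$\\
Center of gravity&$\eps^{-2}\log(1/\eps)$&$\eps^{-4}\log(1/\eps)$\\
\citet{BGMM}, on the dual&$\eps^{-3/2}\,\mathrm{polylog}$&$\eps^{-2}\,\mathrm{polylog}$\\
Theorem \ref{thm:lower} (exact order)&$\eps^{-3/2}$&$\eps^{-2}$\\
\bottomrule
\end{tabular}
\caption{Number of calls for $m=1$, $\ell=K$ and $q=1$.}\label{tab}
\end{table}

The work between calls is convex and does not involve the set $C$.

\begin{prop}\label{prop:poly}
For every $\delta\in(0,1)$, Step 1 can be carried out in all rounds, with probability at least $1-\delta$, by sampling and by solving a number of strongly convex problems $\min_y\Phi_t(u,y)$ that is polynomial in $m,\ell,K,1/\eps$ and $1/\delta$.
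\end{prop}
\begin{proof}See Appendix \ref{app:poly}.\end{proof}

The polynomial is large, and we make no claim about speed in practice.

\section{Application to Conditional Incentive Constraints}\label{sec:cond}
An agent decides whether to obey after hearing the recommendation. Her gain from deviating at $a$ is therefore $v_a(x)/x(a,C)$.

\begin{definition}
A lottery $x$ is conditionally $\eps$-optimal if $f(x)\ge f^*-\eps$, $g_i(x)\le\eps$ for all $i$, and $v_a(x)\le\eps\,x(a,C)$ for all $a$.
\end{definition}
Let $N_{\rm cond}$ be the corresponding number of calls. Summing over $a$ shows that $N_{\rm cond}\ge N_K$. Put $\Gamma(d,\eps)=\eps^{-2}\log(1+d\eps^2)$.

\begin{theorem}\label{thm:cond}
For $m,\ell\ge1$ and $0<\eps\le\eps_0$,
\begin{align*}
N_{\rm cond}&\lesssim\Psi(m,1,\eps)+K\,\Gamma(\ell,\eps)\log(1/\eps),\\
N_{\rm cond}&\gtrsim\Psi(m,1,\eps)+K\,\Psi(\ell,1,\eps)+K\,\Gamma(\ell,\eps)\log\min\{m,K,1/\eps\}.
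\end{align*}
The upper bound is attained by a deterministic algorithm.
\end{theorem}
\begin{proof}See Appendix \ref{app:cond}.\end{proof}

For fixed $\alpha>0$, the two bounds have the same order if $\min\{m,K\}\ge\eps^{-\alpha}$, and also if $\ell\le\eps^{-2+\alpha}$. Since $\Gamma(\ell,\eps)\le\Psi(\ell,1,\eps)$, we always have $N_{\rm cond}\lesssim N_K\log(1/\eps)$. This factor is attained: for $m=\ell=K=\lceil\eps^{-2}\rceil$,
\[
N_K\asymp\eps^{-4},\qquad N_{\rm cond}\asymp\eps^{-4}\log(1/\eps).
\]
The reason is that a rare action can have large multipliers. The aggregate constraints can force any algorithm to learn these multipliers afresh at many different scales.

\section{Conclusion}\label{sec:concl}
We have found the order of the number of Lagrangian maximizations needed to compute an approximately optimal lottery, with no constraint qualification. Three questions remain. Theorem \ref{thm:cond} leaves a gap of at most $\log(1/\eps)$ when $\ell\ge\eps^{-2+o(1)}$ and $\min\{m,K\}=\eps^{-o(1)}$. Our lower bounds concern worst-case problems and calls that report one maximizer, so particular models or richer calls may be cheaper. Finally, we do not know whether the optimal counts can be attained with updates as simple as subgradient steps.

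\appendix
\section*{Appendix}
\section{Proofs}\label{app}
We use the following consequences of \eqref{eq:Psi} without comment. The quantity $\eps^2\Psi(d,\nu,\eps)$ is a continuous nondecreasing function of $\nu$ and of $d\eps^2$, and its ratio to $d\eps^2$ is nonincreasing in $d\eps^2$. Hence $\Psi$ is nonincreasing in $\eps$, and it changes by a bounded factor when $d$ or $\eps$ does. Also $\Gamma(d,\eps)\le\min\{d,\Psi(d,1,\eps)\}$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}
We first need a centroid inequality.

\begin{lemma}\label{lem:cut}
Let $\cY$ be a closed convex subset of a Euclidean space, and let $\Phi$ be continuous and convex on $\R^n\times\cY$. Suppose that $G(u)=\min_y\Phi(u,y)$ is attained at a point $y(u)$ that is continuous in $u$, that $W=\int e^{-G}<\infty$, and that $y(u)$ has a mean $\bar y$ under the density $e^{-G}/W$. Let $\ip z{\bar y}\le\xi_0$, and let $\tilde G\ge G$ be measurable. Suppose that there are no $u$ and $y^-\in\cY$ with
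\[
\tilde G(u)<G(u)+2,\qquad \Phi(u,y^-)<G(u)+2,\qquad\ip z{y^-}\le\xi_0.
\]
Then $\int e^{-\tilde G}\le e^{-1/4}W$.
\end{lemma}
\begin{proof}
The function $G^\xi(u)=\inf\{\Phi(u,y):y\in\cY,\ \ip zy\le\xi\}$ is jointly convex in $(u,\xi)$. Marginals of log-concave functions are log-concave \citep{Pre}, so $H(\xi)=W^{-1}\int e^{-G^\xi}$ is log-concave. It is also nondecreasing and at most one.

Let $X=\ip z{y(u)}$, with $u$ drawn from $e^{-G}/W$, and let $F$ be the distribution function of $X$. Since $G^\xi(u)=G(u)$ when $X\le\xi$, we have $H\ge F$. Moreover $\Pr(F(X)\le\tau)\le\tau$ for $\tau\in[0,1]$. Jensen's inequality gives
\[
\log H(\xi_0)\ge\log H(\E X)\ge\E\log F(X)\ge\int_0^1\log\tau\,d\tau=-1.
\]
By hypothesis, $e^{-\tilde G}+e^{-G^{\xi_0}}\le(1+e^{-2})e^{-G}$ pointwise. Integrate, and note that $1+e^{-2}-e^{-1}<e^{-1/4}$.
\end{proof}

The bound on $T$ follows from the properties of $\Psi$; when $m=0$, use $\Psi(1,1,\eps)\le\Psi(\ell,K/q,\eps)$. Integrating $\cL$ against a feasible lottery shows that $-1\le f^*\le U_t\le1$. Thus $\|z^t\|_\infty\le1$, and $\operatorname{err}(x)\le\eps$ implies $(\eps,q)$-optimality. Suppose, for a contradiction, that $\operatorname{err}(x)>\eps$ for every lottery on the answers. Put $W_t=\int e^{-G_t}$.

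\textbf{Step 1. A separating vector.}
Let
\[
Y=\Big\{y\ge0:\ \|y_{[0]}\|_1\le1,\ \ \|y_{[a]}\|_1\le1\text{ for all }a,\ \ \sum_a\|y_{[a]}\|_1\le q\Big\}.
\]
Let $\tilde z^t$ be $\hat z^t$ with $U_T$ in place of $U_t$. A lottery with probabilities $\pi_t$ has $\operatorname{err}(x)=2\max_{y\in Y}\sum_t\pi_t\ip{\tilde z^t}y$. Since $z^t\ge\tilde z^t$ coordinatewise, the minimax theorem gives $y^*\in Y$ with
\begin{equation}\label{eq:margin}
\ip{z^t}{y^*}\ge\eta\qquad(t=1,\dots,T).
\end{equation}
On the other hand, $U_t$ is at most the Lagrangian value of the $t$-th answer. Multiplying this inequality by $(y_0^t)_++\eta/8$ gives $\ip{\hat z^t}{(y^t)_+}+\hat z^t_0\eta/8\le0$. Therefore
\begin{equation}\label{eq:query}
\ip{z^t}{y^t}\le\ip{\hat z^t}{(y^t)_+}\le\eta/8.
\end{equation}

\textbf{Step 2. Each round gives $W_{t+1}\le e^{-1/4}W_t$.}
The function $G_t$ is a Moreau envelope of a Lipschitz convex function. Hence its minimizer $y(u)$ is unique and Lipschitz, and $\partial_iG_t=(u_i-y_i(u))/\sigma_i^2$ is bounded. Since $\kappa_i\ge1$ and $\sigma_i\le1$, we have $G_t(u)\ge\|u\|_1-|I|$. Thus $\int e^{-G_t}\nabla G_t=0$, so $u$ and $y(u)$ have the same mean $\bar y$. By \eqref{eq:query} and the choice of $y^t$, we get $\ip{z^t}{\bar y}\le\eta/4$.

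We check the remaining hypothesis of Lemma \ref{lem:cut}, with $\xi_0=\eta/4$ and $\tilde G=G_{t+1}$. Suppose $u$ and $y^-$ violate it, and let $y^+$ attain $G_{t+1}(u)$. Then $\Phi_t(u,y^+)<G_t(u)+2$ and $\Lambda_t(y^+)<2$. Write $\|\cdot\|$ for the $\ell_1$ norm restricted to $I_0\cup I_{a^t}$. The bound on $\Lambda_t$ gives $\ip{z^t}{y^+}>3\eta/4$ and $\|y^+\|<9/4$. Hence $\|y^--y^+\|>\eta/2$.

Choose $y^++\Delta$ on the segment from $y^+$ to $y^-$ with $\|\Delta\|=\eta/2$. Between $y^+$ and $y^++\Delta$ we have $\|y\|\le5/2$ and, by convexity, $\Phi_t(u,y)<G_t(u)+2$. Now
\begin{equation}\label{eq:curv}
\varphi''(v)=\frac1{s(|v|+1/d)}\quad\text{if }|v|<s,\qquad
\frac1{\sigma^2}\ge\frac1{s(|v|+1/d)}\quad\text{if }|v|\ge s.
\end{equation}
Along $y=y^++\tau\Delta$, $0\le\tau\le1$, the $\varphi$-terms and quadratic terms of $\Phi_t$ have a Lipschitz derivative. By Cauchy--Schwarz, their second derivative is almost everywhere at least
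\[
\sum_{i\in I_0\cup I_{a^t}}\frac{\Delta_i^2}{s(|y_i|+1/d_i)}\ge\frac{\|\Delta\|^2}{s(\|y\|+2)}\ge\frac{\eta^2}{18s}>16.
\]
The other terms are convex. So the value at the midpoint is at least $16/8=2$ below the average of the values at the endpoints. It is thus below $G_t(u)$, which is impossible.

\textbf{Step 3. One-dimensional estimates.}
Fix a block and put $\theta=\kappa\sigma$. Let $\bar r(w)=\min_v\{r(v)+(w-v)^2/2\sigma^2\}$, with minimizer $p(w)$, and let $Z=\int e^{-\bar r}$. The function $p$ is odd, and the first-order condition gives $|p(w)|\le(|w|-\kappa\sigma^2)_+$. We have $\bar r(w)\le w^2/2\sigma^2$, with equality for $|w|\le\kappa\sigma^2$. Since $r(v)\ge\kappa|v|$, also $\bar r(\kappa\sigma^2+\tau)\ge\theta^2/2+\kappa\tau$ for $\tau\ge0$. For $w$ drawn from $e^{-\bar r}/Z$, integration gives
\begin{equation}\label{eq:oned}
1\le\frac Z{\sqrt{2\pi}\,\sigma}\le1+\frac{e^{-\theta^2/2}}\theta,\qquad
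\E|p(w)|^k\le\frac{k!\,\sigma^ke^{-\theta^2/2}}{\theta^{k+1}}\quad(k=1,2).
\end{equation}
Call the block \emph{small} if $\nu^2ds\le1$, and \emph{large} otherwise. In a large block, $\theta\ge3$ and $e^{-\theta^2/2}\le1/(90\omega)$. As $d\sigma\le\omega$ and $d\sigma^2=s\omega$, this yields
\begin{equation}\label{eq:noise}
d\,\E|p(w)|\le1/810,\qquad d\,\E p(w)^2\le s/1215.
\end{equation}
The function $r$ has Lipschitz constant $L=\kappa+s^{-1}\log(1+ds)$. Define the \emph{cost} of the block as $L+\nu d\log(1+1/\theta)$ if it is small, and $L$ if it is large. The cost is at most $5\Psi(d,\nu,\sqrt s)$:
\begin{itemize}
\item In a small block, $\theta=\nu\sqrt{ds}\le1$, $L\le2\nu d$ and $\log(1+1/\theta)\le\log(e/\theta)$.
\item In a large block with $ds\le1$, we have $L\le3\sqrt{d/s}+d\le4\sqrt{d/s}$.
\item If $ds>1$, then $sL=3+\sqrt{2\log(ds)}+\log(1+ds)\le5\log(eds)$.
\end{itemize}

\textbf{Step 4. A lower bound on $W_{T+1}$.}
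Draw independent $w_i$, $i\in I$. In large blocks use the density $e^{-\bar r_i}/Z_i$, and put $p_i=p_i(w_i)$ and $Z_i'=Z_i$. In small blocks use $N(0,\sigma_i^2)$, and put $p_i=0$ and $Z'_i=\sqrt{2\pi}\sigma_i$. In both cases the density of $w_i$ is $\exp(-r_i(p_i)-(w_i-p_i)^2/2\sigma_i^2)/Z_i'$. The inequality $G_{T+1}(y^*+w)\le\Phi_{T+1}(y^*+w,y^*+p)$ and Jensen's inequality give
\[
\log W_{T+1}\ge\sum_i\log Z_i'-\sum_iL_iy_i^*-\sum_{t\le T}\E\Lambda_t(y^*+p).
\]
The $p_i$ are independent and symmetric, and each $\Lambda_t$ involves only two blocks. By \eqref{eq:margin}, \eqref{eq:noise} and $y^*\in Y$,
\[
\E\Lambda_t(y^*+p)\le8\Big(\frac{\sqrt{2s/1215}}\eta+\frac2{810}\Big)\le\frac18.
\]
Now $W_1=\prod_iZ_i$. The action blocks contain $K\ell=q\nu d$ coordinates and carry mass at most $q$ under $y^*$. Step 3 therefore gives $\log(W_1/W_{T+1})\le5S+T/8$. Step 2 gives $\log(W_1/W_{T+1})\ge T/4$. Hence $T\le40S$, contrary to the choice of $T$. \qed

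\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
The upper bound is Theorem \ref{thm:upper}. For the lower bound we need two lemmas.

\begin{lemma}\label{lem:cube}
For $d\ge1$ and $0<\delta\le\eps_0$ there are $n\ge1$, $b\in[384\delta,1]$ and $R\in[-1,1]^{n\times d}$ such that
\[
[0,b]^n\subset\{R\gamma:\gamma\ge0,\ \|\gamma\|_1\le1\},\qquad n\gtrsim\Gamma(d,\delta),\qquad n\log(b/\delta)\gtrsim\Psi(d,1,\delta).
\]
\end{lemma}
\begin{proof}
If $d<128$, take $n=b=1$ and $R=(1,0,\dots,0)$. Otherwise put
\[
p_0=\lfloor(\eps_0/\delta)^2\rfloor,\qquad p=\min\{p_0,\lfloor d/128\rfloor\},\qquad k=\lfloor\log_2(d/(64p))\rfloor\ge1,
\]
and let $n=pk$ and $b=1/(4\sqrt p)\ge384\delta$.

Draw independent uniform $e_1,\dots,e_{64p}\in\{\pm1\}^p$. For a unit vector $v$, Khintchine's inequality gives $\E|\ip{e_1}v|\ge1/\sqrt3$. By symmetrization and contraction,
\[
\E\sup_{\|v\|_2=1}\Big(\E|\ip{e_1}v|-\frac1{64p}\sum_i|\ip{e_i}v|\Big)\le2\,\E\Big\|\frac1{64p}\sum_ie_i\Big\|_2\le\frac14.
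\]
So we can fix the $e_i$ such that the average of $|\ip{e_i}v|$ is at least $\|v\|_2/4\ge b\|v\|_1$ for every $v\in\R^p$. Let the columns of $R$ be the $64p\,2^k\le d$ vectors $(\pm e_i,\dots,\pm e_i)\in\R^{pk}$, padded with zero columns. The largest inner product of $v=(v^1,\dots,v^k)$ with a column is $\max_i\sum_j|\ip{e_i}{v^j}|\ge b\|v\|_1$. Hence the convex hull of the columns contains $[-b,b]^n$.

If $d<128p_0$, then $d\delta^2\le1$, $n\ge d/256$ and $b/\delta\ge\max\{384,1/(\delta\sqrt d)\}$, which gives both estimates. Otherwise $p=p_0\asymp\delta^{-2}$ and $d\delta^2\le2^k$, so $\Psi(d,1,\delta)\le\delta^{-2}\log(e2^k)\lesssim n$.
\end{proof}

We build problems on $C=[0,1]$ from lists of \emph{nodes}. A node of action $a$ is a triple $(f,g,h)$ with entries in $[-1,1]$, which we identify with its value $f-\ip\lambda g-\ip{\gamma_a}h$. Place the nodes of each action in order at fixed points of $[0,1/2]$, starting at $0$. Interpolate linearly, and extend constantly to the right. An unused action has the single node $f=-1$, $g=h=0$.

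For action $1$, choose uniformly one of $16$ equal disjoint open subintervals of $[1/2,1]$, the \emph{window}. On the window, interpolate linearly from both ends to $f=g=h=0$ at the midpoint, the \emph{peak}. The peak is feasible, so $f^*\ge0$. Calls return the lexicographically first maximizer, which is a node or the peak.

\begin{lemma}\label{lem:hide}
Let the nodes be random and independent of the window. Suppose that, with probability at least $7/8$, every acceptable lottery gives the window mass at least $1/2$. Then an algorithm that succeeds with probability at least $1/2$ receives the peak with probability at least $1/4$.
\end{lemma}
\begin{proof}
Fix the nodes and the algorithm's random seed. Until the peak is returned, the run does not depend on the window. If it is never returned, the output is the same for all $16$ windows, and at most two of them have mass $1/2$ or more. So the success probability is at most $\Pr(\text{peak})+1/8+1/8$.
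\end{proof}

\textbf{Step 1. The problem.}
Let $\ell\ge1$ and $q\le k\le K$, with $\delta=k\eps/q\le\eps_0$. Take $n,b,R$ from Lemma \ref{lem:cube} with $d=\ell$, and let $J=\lfloor\log_{16}(b/(24\delta))\rfloor\ge1$. For each \emph{chain} $(a,i)$, with $a\le k$ and $i\le n$, draw independent uniform signs $\zeta_1,\dots,\zeta_J$. Put $\theta_j=\frac12+\sum_{j'\le j}\zeta_{j'}4^{-j'}\in[\frac16,\frac56]$. With $\xi=(R\gamma_a)_i$, give action $a$ the nodes
\[
4^{-j}\Big(\pm(\xi-b\theta_j)-\frac b2\,4^{-j}\Big),\qquad j=1,\dots,J.
\]
List the nodes chain by chain. The other actions are unused.

\textbf{Step 2. The window is needed.}
Choose $\gamma_a^*\ge0$ with $\|\gamma^*_a\|_1\le1$ such that $\xi=b\theta_J$ in every chain, and set all other multipliers to zero. Since $|\theta_J-\theta_j|\le4^{-j}/3$, every node has value at most $-b16^{-J}/6\le-4\delta$. Thus $\cL\le-4\delta$ outside the window and $\cL\le0$ inside it. An $(\eps,q)$-optimal lottery has
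\[
\int\cL\,dx\ge f(x)-\sum_{a\le k}v_a(x)\ge-\eps-k\eps/q\ge-2\delta.
\]
It therefore gives the window mass at least $1/2$.

\textbf{Step 3. The peak is hard to reach.}
We reveal signs as they are needed. Fix a call. For a chain whose first hidden sign is $\zeta_j$, define the \emph{ceiling}
\[
4^{-j}\Big(|\xi-b\theta_{j-1}|+\frac b2\,4^{-j}\Big)>0.
\]
The nodes at level $j$ do not exceed the ceiling, and for at least one value of $\zeta_j$ one of them attains it. Deeper nodes have value at most $4^{-j-1}(|\xi-b\theta_{j-1}|+\frac43b4^{-j})$, which is strictly smaller.

Among the unfinished chains, take the first with the highest ceiling and reveal its next sign. Repeat until a newly revealed node attains the ceiling or no hidden signs remain. In the first case, neither a hidden node nor the peak can be the answer. So in both cases the revealed signs determine which node, if any, is returned, and the hidden signs remain independent and uniform.

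Each sign ends the procedure with probability at least $1/2$, so $T$ calls reveal at most $2T$ signs in expectation. The peak is returned only after all $knJ$ signs are revealed. Markov's inequality and Lemma \ref{lem:hide} give
\begin{equation}\label{eq:low}
N_q\ge knJ/8\gtrsim k\,\Psi(\ell,1,k\eps/q).
\end{equation}
For $m\ge1$, the same construction with $k=1$, $\delta=\eps$, $d=m$ and $\lambda$ in place of $\gamma_1$ gives $N_q\gtrsim\Psi(m,1,\eps)$.

\textbf{Step 4. The choice of $k$.}
Let $\nu=\max\{1,\min\{K/q,1/(\eps\sqrt\ell)\}\}$. In each case of \eqref{eq:Psi}, $\nu\Psi(\ell,1,\nu\eps)=\Psi(\ell,K/q,\eps)$. Take $k=\max\{q,\lfloor\eps_0\nu q\rfloor\}$. Then $\eps_0\nu q/2\le k\le\nu q\le K$, and $k\eps/q\le\eps_0$ because $\nu\eps\le1$. By \eqref{eq:low},
\[
N_q\gtrsim q\nu\,\Psi(\ell,1,\nu\eps)=q\,\Psi(\ell,K/q,\eps).
\]
Together with the bound for $m$, this proves the theorem. \qed

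\subsection{Proof of Proposition \ref{prop:poly}}\label{app:poly}
Let $D=|I|$. Each gradient of $G_t$ requires one minimization of $\Phi_t(u,\cdot)$. The gradient is polynomially bounded, and it is $s^{-2}$-Lipschitz because $\sigma_i\ge s$. Taking $y=0$ shows that $W_t\ge e^{-8T}s^D$. So the density $e^{-G_t}/W_t$ is at most $\exp(D+8T+D\log(1/s)-\|u\|_1)$. Conditioning it on a Euclidean ball of a suitable polynomial radius $\varrho\ge1$ therefore moves the mean by at most $\eta/24$ in $\ell_1$.

By Theorem 1 of \citet{BEL}, projected Langevin Monte Carlo samples from the conditioned density, to total variation distance $\tau$, with a number of gradients polynomial in $D$, $\varrho$, $1/\tau$ and the two Lipschitz constants. With $\tau=\eta/(48\varrho\sqrt D)$, the mean moves by at most a further $\eta/24$. By Hoeffding's inequality, the average of polynomially many independent samples is within $\eta/24$ of its expectation with probability at least $1-\delta/T$. A union bound over the rounds completes the proof. \qed

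\subsection{Proof of Theorem \ref{thm:cond}}\label{app:cond}
\subsubsection{The upper bound}
We add to Algorithm 1 a variable $w_a$ for the scale of each action's multipliers. Redefine $\eta=\eps/4$ and $s=c_1\eta^2$, where $c_1>0$ is a small absolute constant. Define $r,\sigma,\varphi$ from this $s$ as in Section \ref{sec:algo}, and put $\bar w=5/\eps$.

We use a fact from compressed sensing \citep[Theorems 6.13 and 9.2]{FR}. There are an absolute constant $c_2$ and a matrix $\Pi\in\R^{n\times\ell}$, with $n\lesssim s^{-1}\log(1+\ell s)$ and columns of Euclidean norm at most $2$, such that
\begin{equation}\label{eq:nsp}
\|v_H\|_1\le\|v_{H^c}\|_1+c_2s^{-1/2}\|\Pi v\|_2\qquad\text{for all }v\in\R^\ell,\ |H|\le1/s.
\end{equation}
For $\ell\le2/s$ one may take the identity.

\textbf{Step 1. The algorithm.}
Let $M=2s^{-1}\log(1+\ell s)$, so that $M+n\lesssim\Gamma(\ell,\eps)$. Let $F(\theta)=\sum_{j\le\ell}\varphi(\theta_j)$, with $d=\ell$. On the $\ell_1$ unit ball, $0\le F\le M/2$. For $\|v\|_1\le w$ and $w\ge1$, put
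\[
B(v,w)=-M\log\big(w-wF(v/w)/M\big).
\]
This is convex, because the perspective $wF(v/w)$ is convex. Let $\cY_t$ be the set of $(y,w)\in\R^I\times[1,\bar w]^A$ with
\[
\|y_{[0]}\|_1\le1,\qquad\|y_{[a]}\|_1\le w_a\ \ (a\in A),\qquad\ip{z^k}y\ge\eta w_{a^k}\ \ (k<t).
\]
With $u_{[a]}\in\R^{n+1}$, define
\[
\Phi(u,y,w)=\sum_{i\in I_0}\Big[r_i(y_i)+\frac{(u_i-y_i)^2}{2\sigma_i^2}\Big]+\sum_a\Big[B(y_{[a]},w_a)+\frac{\|u_{[a]}-(\Pi y_{[a]},w_a)\|_2^2}{2s^2}\Big].
\]
Let $G_t=\min_{\cY_t}\Phi$ and $W_t=\int e^{-G_t}$. In round $t$, let $y^t$ be the mean of the minimizing $y$ under $e^{-G_t}/W_t$, and obtain $U_t$ and $z^t$ as in Algorithm 1. Then \eqref{eq:query} still holds. Stop after a prescribed number of rounds, or earlier if $\cY_t$ is empty, and let $T$ be the number of calls made. Among lotteries on the answers, minimize
\begin{equation}\label{eq:pen}
\max\{0,U_T-f(x),g_1(x),\dots,g_m(x)\}+\frac4\eps\sum_a\Big(v_a(x)-\frac\eps2x(a,C)\Big)_+.
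\end{equation}
Finally, delete the actions with $v_a(x)>\eps x(a,C)$ and renormalize.

If the deleted mass is $\beta$, the second term of \eqref{eq:pen} is at least $2\beta$, and deletion changes $f$ and each $g_i$ by at most $2\beta$. So the output is conditionally $\eps$-optimal whenever the minimum of \eqref{eq:pen} is at most $\eps$.

Suppose the minimum is larger. As before, the minimax theorem gives $y^*\ge0$ with $\|y^*_{[0]}\|_1\le1$, $\|y^*_{[a]}\|_1\le4/\eps$ and $2\ip{z^t}{y^*}-\frac\eps2\|y^*_{[a^t]}\|_1>\eps$ for all $t$. With $w_a^*=1+\|y^*_{[a]}\|_1$, we have $(y^*,w^*)\in\cY_{T+1}$. In particular there was no early stop. It remains to bound $T$ in this case.

\textbf{Step 2. Each round gives $W_{t+1}\le e^{-1/4}W_t$.}
Fix an action $a$ and a segment in $\cY_t$ with direction $(\dot y,\dot w)$. Put $\theta=y_{[a]}/w_a$, so that $\dot\theta=(\dot y_{[a]}-\theta\dot w_a)/w_a$. The set $H=\{j:|\theta_j|\ge s\}$ has at most $1/s$ elements. The second derivative of $w_aF(\theta)$ is almost everywhere $w_a\sum_j\varphi''(\theta_j)\dot\theta_j^2$. Hence that of $B$ is at least $\sum_j\varphi''(\theta_j)\dot\theta_j^2$.

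Let $Q$ be the second derivative of the terms of $\Phi$ in blocks $0$ and $a$, omitting the convex terms $\kappa|y_i|$. By \eqref{eq:curv} and Cauchy--Schwarz,
\[
Q\ge\frac{\|\dot y_{[0]}\|_1^2+\|\dot\theta_{H^c}\|_1^2}{2s}+\frac{\|\Pi\dot y_{[a]}\|_2^2+\dot w_a^2}{s^2}.
\]
Since $w_a\ge1$ and $\|\Pi\theta\|_2\le2$, this gives $\|\Pi\dot\theta\|_2\le3s\sqrt Q$. Then \eqref{eq:nsp} gives $\|\dot\theta\|_1\lesssim\sqrt{sQ}$, and so
\begin{equation}\label{eq:scale}
\|\dot y_{[0]}\|_1+\|\dot y_{[a]}\|_1/w_a+|\dot w_a|\le c_3\sqrt{sQ},
\end{equation}
where $c_3$ does not depend on $c_1$. In particular, the minimizer defining $G_t(u)$ is unique and continuous in $u$.

Apply Lemma \ref{lem:cut} with $\xi_0=\eta/4$, and take $a=a^t$. A violation of its hypothesis gives two points $(y^\pm,w^\pm)\in\cY_t$ at which $\Phi<G_t(u)+2$, with $\ip{z^t}{y^+}\ge\eta w_a^+$ and $\ip{z^t}{y^-}\le\eta/4$. Measure directions by the left side of \eqref{eq:scale} with $w_a=w_a^+$. The two points are at least $3\eta/4$ apart. On the initial part of length $\eta/2$ of the segment from $(y^+,w^+)$, we have $w_a\le2w_a^+$. Parametrizing this part by $[0,1]$, we obtain $Q\ge1/(16c_3^2c_1)$, which exceeds $16$ for small $c_1$. Its midpoint then has $\Phi<G_t(u)$, a contradiction.

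\textbf{Step 3. Counting the rounds.}
On $\cY_1$ we have $-M\log\bar w\le B\le M\log2$, and each coordinate of $(\Pi y_{[a]},w_a)$ lies in $[-2\bar w,2\bar w]$. Bound $W_1$ from above coordinate by coordinate, and bound $W_{T+1}$ from below using $(y^*,w^*)$. With $L,Z,\sigma$ referring to block $0$,
\[
\frac T4\le L+(m+1)\log\frac Z{\sqrt{2\pi}\sigma}+K\Big[M\log(2\bar w)+(n+1)\log\Big(1+\frac{4\bar w}{\sqrt{2\pi}s}\Big)\Big].
\]
By Step 3 of Appendix \ref{app:upper}, the first two terms are $O(\Psi(m,1,\eps))$. Indeed, if block $0$ is small they sum to at most its cost, and if it is large, \eqref{eq:oned} bounds the second by $1/s$. Thus $T\lesssim\Psi(m,1,\eps)+K\Gamma(\ell,\eps)\log(1/\eps)$. Prescribing more rounds than this forces the minimum of \eqref{eq:pen} to be at most $\eps$. \qed

\subsubsection{The lower bound}
The first two terms follow from $N_{\rm cond}\ge N_K$. For the third, let $J$ be the largest integer with $2^{10J+29}\le\min\{m,K,1/\eps\}$. If $J<10$, the third term is at most a constant times the second. So assume $J\ge10$.

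\textbf{Step 1. The problem.}
We use only $M=2^{J+4}$ aggregate constraints, called \emph{candidates}, and regard $\lambda$ as a vector in $\R^M_+$. Choose a prime $P\in[2^{3J+8},2^{3J+9}]$. Put
\[
\beta=\frac1{18P^2},\qquad\mu=\beta16^{-J-1}\ge2^{-10J-27}\ge4\eps.
\]
Take $n,b,R$ from Lemma \ref{lem:cube} with $d=\ell$ and $\delta=\eps$.

Let $K_1\ge K/4$ be the largest multiple of $P^2$ below $K$. Call the actions $2,\dots,K_1+1$ \emph{ordinary}. Label them by pairs $(\alpha,\alpha')$ of residues modulo $P$, using each pair equally often. For candidate $k$, set
\[
w_{a,k}=\big(1+((\alpha k+\alpha')\bmod P)\big)^{-2}\in[P^{-2},1],\qquad X_a=\sum_k\lambda_kw_{a,k}.
\]
For each ordinary $a$, each $k\le M$ and each $i\le n$, draw an independent uniform sign $\zeta_{a,k,i}$ and give action $a$ the node
\begin{equation}\label{eq:node}
\frac14\Big[\zeta_{a,k,i}\big(X_a-2(R\gamma_a)_i\big)+\frac12\lambda_kw_{a,k}-2\sum_{k'\ne k}\lambda_{k'}w_{a,k'}\Big].
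\end{equation}
Each candidate also tosses up to $J$ independent fair coins. Its \emph{level} $j(k)$ is the index of the first tail, or $J+1$ if there is none. Action $1$ has the \emph{guard} node $\mu(1-2\|\lambda\|_1)$ and the \emph{test} nodes
\[
\beta16^{-j(k)}\lambda_k-2\mu\|\lambda\|_1,\qquad k=1,\dots,M.
\]
The remaining actions are unused.

\textbf{Step 2. The window is needed.}
With probability at least $1-e^{-16}$, some candidate $k^*$ has level $J+1$. Let $\lambda^*$ be the $k^*$-th unit vector. For ordinary $a$, choose $\gamma^*_a\ge0$ with
\[
(R\gamma_a^*)_i=\tfrac12w_{a,k^*}(1+\zeta_{a,k^*,i}),\qquad\|\gamma_a^*\|_1\le w_{a,k^*}/b.
\]
Put $\gamma_a^*=0$ for the other actions. Every node \eqref{eq:node} then has value at most $-w_{a,k^*}/8$, and every node of action $1$ has value at most $-\mu$. Since $b\ge384\eps$, the function $\cL+\eps\|\gamma_a^*\|_1$ is at most $-\mu\le-4\eps$ outside the window and at most $0$ inside it. Its expectation under a conditionally $\eps$-optimal lottery is at least $-2\eps$. So Lemma \ref{lem:hide} applies.

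\textbf{Step 3. Dominant candidates.}
For $\lambda\ne0$, say that $k$ \emph{dominates} an ordinary action $a$ if $\lambda_kw_{a,k}\ge8\sum_{k'\ne k}\lambda_{k'}w_{a,k'}$. In that case one choice of sign makes \eqref{eq:node} at least $\lambda_kw_{a,k}/16\ge X_a/18\ge\beta\|\lambda\|_1$.

Put $\rho_k=\sqrt{\lambda_k}/\sum_{k'}\sqrt{\lambda_{k'}}$. We claim that, if $\rho_k\ge12/P$, then $k$ dominates at least $K_1\rho_k/48$ actions. For a uniformly chosen ordinary action, the variables $V_k=w_{a,k}^{-1/2}/P$ are pairwise independent and uniform on $\{1/P,\dots,1\}$. The numbers $Y_k=\rho_k^2/V_k^2$ are proportional to $\lambda_kw_{a,k}$, and
\[
\E\min\{1,Y_k/16\}\le\int_0^1\min\{1,\rho_k^2/(16v^2)\}\,dv\le\rho_k/2.
\]
So, conditional on $V_k$, we have $\sum_{k'\ne k}Y_{k'}\le16$ with probability at least $1/2$. Also $Y_k\ge144$ with probability $\lfloor P\rho_k/12\rfloor/P\ge\rho_k/24$. This proves the claim.

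\textbf{Step 4. Revealing signs and coins.}
In each call, the ceiling of a hidden sign is the larger of the two possible values of its node. Reveal signs in decreasing order of ceiling, breaking ties by the order of the nodes, until one attains its ceiling or none remain. This identifies the first best ordinary node. As before, $T$ calls reveal at most $2T$ signs in expectation.

If $\lambda=0$, the guard beats all test nodes and the peak. If some $k$ dominates some $a$ and a sign $\zeta_{a,k,i}$ is still hidden, the best ordinary node has value at least $\beta\|\lambda\|_1$, and it too beats them all. In these cases the answer is determined and no coin is revealed.

Otherwise, let $j_k$ be the smallest level of $k$ consistent with the revealed coins. Take the first $k$ that maximizes $16^{-j_k}\lambda_k$. If its level is known, it gives the first best test node, and we stop. If not, reveal its next coin and repeat. Every decision depends only on revealed information, so each coin is fair given the past.

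\textbf{Step 5. The peak is hard to reach.}
Let $\Omega=\sum_k4^{j_k}$, which starts at $4M=2^{J+6}$. Give a coin of candidate $k$ the \emph{weight} $\pi=4^{j_k}/\Omega$, computed just before it is revealed. The choice of $k$ implies $\sqrt{\lambda_{k'}}\le4^{j_{k'}-j_k}\sqrt{\lambda_k}$ for all $k'$. Hence
\[
\rho_k\ge\pi\ge2^{-3J-4}\ge12/P.
\]
By Steps 3 and 4, at least $nK_1\pi/48$ signs of candidate $k$ have been revealed by then. Each candidate shows at most one tail, so the total weight of the tails is at most $48/(nK_1)$ times the number of revealed signs. As the coins are fair, the total weight $\Sigma$ of all revealed coins satisfies
\[
\E\Sigma\le192\,T/(nK_1).
\]

A coin multiplies $\Omega$ by at most $1+3\pi$. If the peak is returned, then $\lambda\ne0$ and $16^{-j_k}\lambda_k\le2\cdot16^{-J-1}\|\lambda\|_1$ for all $k$. Multiplying by $16^{j_k}$ and summing gives $\Omega^2\ge\sum_k16^{j_k}\ge16^{J+1}/2$, so $\Omega\ge2^{2J+1}$. Therefore $3\Sigma\ge(J-5)\log2\ge J/3$. By Markov's inequality, the peak is returned with probability at most $1728\,T/(nK_1J)$. Lemma \ref{lem:hide} now gives
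\[
N_{\rm cond}\gtrsim nK_1J\gtrsim K\,\Gamma(\ell,\eps)\log\min\{m,K,1/\eps\},
\]
which completes the proof. \qed

\end{document}
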